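\documentclass[twoside]{amsart}
\usepackage{latexsym,amssymb}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\pD}{{}^{\mathrm p}\!D}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A Sharper Generalized Principal Ideal Theorem for Fitting Ideals}
\author{Claude}
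\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C15, 13C40; Secondary 13A30, 14F20}

\begin{abstract}
Using the hard Lefschetz theorem on a component of a symmetric algebra, we
improve the Kwieci\'nski-Eisenbud-Huneke-Ulrich bound for the heights of
Fitting ideals. Over a regular ring containing a field, their correction
term is unnecessary for a large range of numbers of generators, where our
bound is optimal, and a sum becomes a maximum in general. We also improve
the known bounds for the minors of a matrix of given rank and for non
complete intersection loci.
\end{abstract}

\maketitle

\section{Introduction}

Eisenbud, Huneke and Ulrich prove two kinds of generalized principal ideal
theorems in \cite{EHU1}. The first, which goes back to Eisenbud-Evans
\cite{EE} and Bruns \cite{B}, bounds the height of an order ideal. It is
sharp already for free modules, and its hypothesis was relaxed in
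\cite{EHU3}. The second, which is our subject, extends a theorem of
Kwieci\'nski \cite{K}. Let $R$ be a regular local ring, let $M$ be a module
of rank $e$ whose symmetric algebra is equidimensional, let $i>e$, and let
$P$ be a minimal prime of $\Fitt_{i-1}(M)$. If $M_P$ needs $n$ generators,
then \cite[Theorem~3.4]{EHU1} says that
\begin{equation}\label{old}
\hgt P\le i(i-e)+(n-i).
\end{equation}
The first summand is the height in the generic case. The second is a
correction term, which vanishes in Kwieci\'nski's situation $n=i$.

We show that if $R$ contains a field, then
\begin{equation}\label{new}
\hgt P\le \max\{\,i(i-e),\ n+i-e-1\,\}
\end{equation}
(Theorem~\ref{main}). The two bounds agree when $n=i$ or $i=e+1$, and
\eqref{new} is strictly smaller in every other case. In particular the
correction term can be deleted whenever $n\le (i-1)(i-e)+1$, and
\eqref{new} is optimal throughout this range. For $e=1$, $i=5$ and $n=17$,
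for instance, the bound drops from $32$ to $20$, and $20$ occurs. The
hypothesis on the symmetric algebra may be replaced by the condition that
$M_P$ have analytic spread $\ell\ge i$, and then $\ell$ takes the place of
$n$.

The strongest earlier results that we know for general modules are those
of the sequel \cite{EHU2}, which builds on work of Faltings \cite{F} and
Huneke \cite{H}; see also Johnson \cite{J} for row ideals. We improve two
of them. Again $R$ is a regular local ring containing a field.

\begin{itemize}
\item[a)] If $\varphi$ is an $n\times m$ matrix of rank $r$ with $n\le m$,
if $1\le t\le r$, and if $I_t(\varphi)\ne R$, then
$$\hgt I_t(\varphi)\le\max\{(r-t+1)(m-t+1),\ n+r-t\}$$
(Theorem~\ref{minors}). The bound in \cite[Theorem~A]{EHU2} is
$(r-t+1)(m-t+1)+t-1$, refined in \cite[Theorem~3.1]{EHU2} to
$(r-t)(m-t+1)+\max\{m-t+1,\ell\}$, where $\ell\le n$ is the analytic
spread of $\coker\varphi$. Theorem~\ref{minors} has a corresponding
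refinement.

\item[b)] If an ideal of height $g\ge2$ with $n>g$ minimal generators is
generated by $g$ elements locally on the punctured spectrum, then
$$\dim R\le\max\{4g-2,\ n+g-1\}$$
(Theorem~\ref{ideals}). Huneke's bound is $n+2g-1$ (\cite{H},
\cite[Corollary~D]{EHU2}), so ours is better as soon as $n\ge 2g$. For
ideals defining smooth complex projective varieties, b) is a theorem of
Netsvetaev \cite{N}.
\end{itemize}

Two questions remain open. First, in mixed characteristic we obtain
\eqref{new} only with a loss, of $1$ for unramified rings and of at most
$i$ in general. Second, when $i\ge3$ and $n>(i-1)(i-e)+1$ we determine the
optimal bound only up to an error of at most $i-2$
(Proposition~\ref{sharp}).

The proof begins with a dimension count, in the spirit of the fiber powers
in \cite{K}. It produces a subvariety of small codimension over which a
component of $\operatorname{Proj}\Sym(M)$ lies in a projective bundle of
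small rank. This gives a relation among Chern classes away from the closed
point. If $\dim R$ is large, the relation forces a power of the hyperplane
class to be concentrated over the closed point, and hard Lefschetz then
shows that $M$ needs many generators. The middle step uses restriction to
the diagonal, as in the approach of Deligne and Fulton-Lazarsfeld to
Barth's theorem \cite[\S9]{FL}.

We refer to \cite{V} for symmetric and Rees algebras, and to \cite{BBD} and
\cite{dCM} for perverse sheaves.

\section{Symmetric Algebras and Intersection Complexes}

All modules are finitely generated. We write $\mu_Q(M)$ for the minimal
number of generators of $M_Q$. Thus a prime $Q$ contains $\Fitt_{i-1}(M)$
exactly when $\mu_Q(M)\ge i$. Our bounds come from the following
statement, in which $e$ may be negative and need not be the rank of $M$.

\begin{Theorem}\label{core}
Let $(R,\m)$ be a regular local ring of dimension $d$ containing a field,
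let $M$ be an $R$-module, and let $A$ be a domain that is a graded quotient
of $\Sym(M)$. Write $\dim A=d+e$ and $\dim A/\m A=\ell$. Suppose that
$1\le i\le\ell$ and that $\mu_Q(M)<i$ for all primes $Q\ne\m$.
\begin{itemize}
\item[a)] One has $d\le\max\{i(i-e),\ \ell+i-e-1\}$.
\item[b)] If for each $Q\neq\m$ either $\mu_Q(M)\le e$ or $\mu_Q(M)=i-1$,
then $d\le\max\{4(i-1)-2e,\ \ell+i-e-1\}$.
\end{itemize}
\end{Theorem}

Artin approximation will reduce the theorem to a geometric situation, which
we treat first. Let $S$ be a smooth irreducible variety of dimension $d$
over an algebraically closed field $k$. Points of varieties are closed
points. Fix $s\in S$ and put $U=S\setminus\{s\}$. Let $M$ be a coherent
quotient of $\cO_S^n$, and for $y\in S$ set
$$K_y=(M\otimes k(y))^*\subset k^n,\qquad \mu(y)=\dim K_y.$$
For an irreducible closed set $Z$, let $\mu(Z)$ be the general value of
$\mu$ on $Z$. Let $W\subset S\times\PP^{n-1}$ be an irreducible closed
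subvariety of dimension
$$D=d+e-1,$$
with projection $\pi:W\to S$. We assume that each fiber $W_y$ lies in the
space $\PP(K_y)$ of lines in $K_y$, that $\dim W_s=\ell-1$, and that
$\mu(y)<i\le\ell$ for $y\in U$. Every nonempty fiber of $\pi$ has dimension
at least $D-\dim\pi(W)\ge e-1$.

We may shrink $S$ around $s$ at will. In particular we assume that all
components of the closed sets $Y_\nu=\{y\mid\mu(y)\ge\nu\}$ pass through
$s$. Put $e_+=\max\{e,0\}$ and
$$\delta=\max\{\,2\nu-e-1-\codim Y_\nu\mid \nu>e_+,\ Y_\nu\cap U\ne\emptyset\,\},$$
with $\delta=-\infty$ if there is no such $\nu$.

Call an irreducible closed set $V\subset S$ \emph{admissible} if $s\in V$,
$V\ne\{s\}$ and $\mu(V)\ge\max\{e,1\}$. For such a $V$, with $p=\mu(V)$,
let $\widetilde V\subset S\times\Gr(p,k^n)$ be the closure of
$\{(y,K_y)\mid y\in V,\ \mu(y)=p\}$. It is projective and birational over
$V$, and $C\subset K_y$ for all $(y,C)\in\widetilde V$. We say that $V$ is
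\emph{absorbing} if, after shrinking $S$,
$$W_y\subset\PP(C)\quad\text{for all }(y,C)\in\widetilde V\text{ with }y\ne s.$$

\begin{Lemma}\label{absorb}
If $\pi(W)\ne\{s\}$, then there is an absorbing $V$ such that, with
$p=\mu(V)$,
$$\codim V+\delta\le p(p-e).$$
\end{Lemma}

\begin{proof}
Admissible sets exist, since $\pi(W)$ is one. For admissible $Z$ put
$$\sigma(Z)=\mu(Z)(\mu(Z)-e)-\codim Z.$$
Choose $V$ with $\sigma(V)$ as large as possible and, subject to this, with
$p=\mu(V)$ as large as possible. If $\nu>e_+$ and $Y_\nu$ meets $U$, then a
component $Z$ of $Y_\nu$ of largest dimension is admissible. As
$\nu(\nu-e)-(2\nu-e-1)=(\nu-1)(\nu-e-1)\ge0$, we have
$\sigma(Z)\ge2\nu-e-1-\codim Y_\nu$. Hence $\delta\le\sigma(V)$, which is
the asserted inequality.

To see that $V$ is absorbing, shrink $S$ so that the image of every
component of $\widetilde V\times_SW$ contains $s$. Suppose that some
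component $X$ contains a point $(y,C,a)$ with $y\ne s$ and
$a\notin\PP(C)$. The same then holds at a general point of $X$. So the
image $Z$ of $X$ in $S$ has $\nu:=\mu(Z)\ge p+1$, and $Z$ is admissible.

The diagonal of $S\times S$ is locally defined by $d$ equations, so
$\dim X\ge\dim V+e-1$. The fiber of $X$ over a general $z\in Z$ lies in
$\Gr(p,K_z)\times\PP(K_z)$, which has dimension $p(\nu-p)+\nu-1$. Therefore
\begin{align*}
\codim Z-\codim V&\le p(\nu-p)+(\nu-e)\\
&\le(\nu-p)(p+\nu-e)=\nu(\nu-e)-p(p-e).
\end{align*}
Thus $\sigma(Z)\ge\sigma(V)$ and $\mu(Z)>p$, contrary to the choice of $V$.
\end{proof}

We use \'etale cohomology with coefficients
$\Lambda=\overline{\mathbb Q}_\lambda$, where $\lambda$ is a prime
invertible in $k$. Direct images are derived, and Tate twists are omitted.
For an irreducible variety $X$ we normalize the intersection complex so
that $\IC_X[\dim X]$ is perverse. There is then a natural map
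$\Lambda\to\IC_X$, which is the identity on the smooth locus. We write
$\pD^{\le a}$ and $\pD^{\ge a}$ for the two halves of the perverse
$t$-structure. A complex $\cF$ lies in $\pD^{\le a}$ if and only if
$\dim\operatorname{supp}\cH^q(\cF)\le a-q$ for all $q$, and there are no
nonzero maps from $\pD^{\le a}$ to $\pD^{\ge a+1}$. We need three standard
facts.

\begin{itemize}
\item[(P1)] If $\cF\in\pD^{\ge a}(S)$ and $q<a$, then
$H^q_{\{s\}}(S,\cF)=0$, so $H^q(S,\cF)\to H^q(U,\cF)$ is injective.

\item[(P2)] If $\cF\in\pD^{\ge a}(S)$ and $\cG\in\pD^{\ge b}(S)$, then
$\cF\otimes\cG\in\pD^{\ge a+b-d}(S)$. Indeed
$\cF\boxtimes\cG\in\pD^{\ge a+b}$ by \cite[4.2.8]{BBD}, and restricting to
the zero set of one function lowers such a bound by at most one
\cite[4.1.10]{BBD}. The diagonal is locally the zero set of $d$ functions.

\item[(P3)] (Decomposition and relative hard Lefschetz.) If $f:X\to Y$ is
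projective and $X$ is irreducible, then
$f_*\IC_X\cong\bigoplus_b\cK_b[-\dim X-b]$ with $\cK_b$ semisimple perverse
sheaves. If $\xi$ is the Chern class of a relatively ample line bundle,
then $\xi^b$ induces an isomorphism $\cK_{-b}\to\cK_b$ for each $b\ge0$.
See \cite[5.3.8, 5.4.5, 5.4.10]{BBD}; one passes to an arbitrary
algebraically closed field by spreading out, as in
\cite[6.1, 6.2.5, 6.2.10]{BBD}.
\end{itemize}

Let $\xi\in H^2(W,\Lambda)$ be the hyperplane class, let $\cK=\pi_*\IC_W$,
and let $u_q\in H^{2q}(S,\cK)$ be the image of $\xi^q$. A subscript $s$
denotes the germ at $s$. The next lemma is a form of a known property of
intersection cohomology; compare \cite{W}.

\begin{Lemma}\label{germ}
The germ $(u_q)_s$ is nonzero if and only if $q\le\ell-1$.
\end{Lemma}

\begin{proof}
By proper base change, $(u_q)_s$ is the image of
$\xi^q\in H^{2q}(W_s,\Lambda)$, and this group is zero for $q\ge\ell$.

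For the converse, choose a projective, surjective, generically finite map
$g:W'\to W$ with $W'$ smooth and irreducible \cite[Theorem~4.1]{dJ}. On a
dense open set of $W$, the unit $\Lambda\to g_*\Lambda$ is the inclusion of
a direct summand of a local system. By (P3) it extends to a map
$\IC_W\to g_*\Lambda$. The composite $\Lambda\to\IC_W\to g_*\Lambda$ is an
element of $H^0(W',\Lambda)=\Lambda$ that is generically $1$, so it is the
unit. Hence $(u_q)_s$ maps to $g^*\xi^q\in H^{2q}(g^{-1}(W_s),\Lambda)$. If
$q\le\ell-1$, the projective scheme $g^{-1}(W_s)$ contains a
$q$-dimensional subvariety that is generically finite over its image in
$\PP^{n-1}$. The class $g^*\xi^q$ has positive degree on this subvariety.
\end{proof}

Here is the main step.

\begin{Proposition}\label{dichotomy}
If $V$ is absorbing and $p=\mu(V)$, then
$$d\le\ell+p-e\qquad\text{or}\qquad d\le\codim V+2p-e+1+\delta.$$
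\end{Proposition}

\begin{proof}
Write $\cK=\bigoplus_b\cK_b[-D-b]$ as in (P3), and let
$$u_{q,b}\in\cH^{2q-D-b}(\cK_b)_s$$
be the components of $(u_q)_s$. Since $p\le i-1\le\ell-1$,
Lemma~\ref{germ} gives $(u_p)_s\ne0$. From now on $b$ denotes the largest
integer with $u_{p,b}\ne0$. Perverse sheaves have stalks in degrees $\le0$,
so $b\ge2p-D$.

Put $q=p$ if $b\ge0$, and $q=p-b$ if $b<0$. We claim that
\begin{equation}\label{HL}
0\ne u_{q,|b|}\in\cH^{2p-D-b}(\cK_{|b|})_s.
\end{equation}
Only the case $b<0$ needs proof. The component of $\xi^{-b}$ from the
summand indexed by $a$ to the one indexed by $-b$ lies in
$\operatorname{Ext}^{a-b}(\cK_a,\cK_{-b})$, so it vanishes for $a<b$. Also
$u_{p,a}=0$ for $a>b$. Thus $u_{q,-b}$ is the image of $u_{p,b}$ under the
isomorphism $\cK_b\to\cK_{-b}$ of (P3), and \eqref{HL} follows.

Suppose first that $b=2p-D$. If $b\ge0$, then $D\le2p\le p+\ell-1$. If
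$b<0$, then $D-p=q\le\ell-1$ by \eqref{HL} and Lemma~\ref{germ}. Either way
$d\le\ell+p-e$.

Now suppose that $b>2p-D$. The second alternative will follow from the two
inequalities
\begin{equation}\label{two}
|b|\le\delta\qquad\text{and}\qquad d\le\codim V+2p-e+1-b.
\end{equation}

To prove the first, choose a simple summand $\cP$ of $\cK_{|b|}$ in which
$u_{q,|b|}$ has a nonzero component, and let $Z$ be its support. Let
$$\gamma:\pi_*\Lambda\longrightarrow\cK\longrightarrow\cP[-D-|b|]$$
be the resulting map. Then $\gamma(\xi^q)\ne0$. Since
$2q-D-|b|=2p-D-b<0$, (P1) shows that $\gamma(\xi^q)$ remains nonzero on
$U$. Hence $\gamma|_U\ne0$.

We check that $\mu>e_+$ on $Z$. Otherwise take $z\in Z$ with
$\mu(z)\le e_+$. As $Z\subset\pi(W)$, we have
$$\max\{0,D-\dim\pi(W)\}\le\dim W_z\le\mu(z)-1.$$
It follows that $\mu(z)=e\ge1$ and that $\pi$ is onto, so $\mu\ge e$
everywhere. On the open set $S'\ni z$ where $\mu=e$, the sheaf $M$ is
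locally free and $W$ is the associated $\PP^{e-1}$-bundle. Thus
$\cK|_{S'}=\bigoplus_{0\le a<e}\Lambda[-2a]$. A simple perverse sheaf is
determined by its restriction to an open set meeting its support, so
$\cP[-D-|b|]\cong\Lambda_S[-2a]$ for some $a<e$. But this complex has no
stalk cohomology in degree $2q\ge2p\ge2e$, a contradiction.

If $\cH^a(\pi_*\Lambda)$ has a nonzero stalk at $y\in Z\cap U$, then
$\nu=\mu(y)$ satisfies $\nu>e_+$ and $a\le2\dim W_y\le2\nu-2$. Moreover
$y\in Y_\nu$, and by the definition of $\delta$,
$$\dim Y_\nu\le D+\delta-(2\nu-2)\le D+\delta-a.$$
Hence $(\pi_*\Lambda)|_{Z\cap U}\in\pD^{\le D+\delta}$. By adjunction
$\gamma|_U$ gives a nonzero map from this complex to
$\cP[-D-|b|]|_{Z\cap U}\in\pD^{\ge D+|b|}$. Therefore $|b|\le\delta$.

We turn to the second inequality in \eqref{two}. Let
$\rho:\widetilde V\to S$ be the projection. Since $\widetilde V$ is
birational over $V$, (P3) shows that $\IC_V$ is a summand of
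$\rho_*\IC_{\widetilde V}$. Consider the maps
$$\alpha:\rho_*\Lambda\to\rho_*\IC_{\widetilde V}\to\IC_V,\qquad
\beta:\pi_*\Lambda\to\cK\to\cK_b[-D-b].$$
The section $\alpha(1)$ of $\cH^0(\IC_V)$ is generically nonzero on $V$ and
has closed support, so $\alpha(1)_s\ne0$. Also $\beta(\xi^p)_s=u_{p,b}\ne0$.

Let $\cC$ be the tautological subbundle on $\widetilde V$, which has rank
$p$. On the reduced fiber product $X$ of $\widetilde V$ and $W$ over $S$,
consider the class
$$\theta=c_p(\cC\otimes\cO(1))=\sum_{a=0}^pc_a(\cC)\,\xi^{p-a}.$$
Because $V$ is absorbing, $\cO(-1)$ is a subbundle of $\cC$ on the part of
$X$ over $U$. So $\theta$ vanishes there. The K\"unneth formula identifies
$H^{2p}(X,\Lambda)$ with $H^{2p}(S,\rho_*\Lambda\otimes\pi_*\Lambda)$, and
we obtain a class
$$(\alpha\otimes\beta)(\theta)\in H^{2p}(S,\IC_V\otimes\cK_b[-D-b])$$
that vanishes on $U$. Its germ at $s$ is
$\sum_a\alpha(c_a(\cC))_s\otimes\beta(\xi^{p-a})_s$. The terms lie in
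different bidegrees $(2a,2p-2a)$, and the term with $a=0$ is nonzero. So
the class is nonzero. Now (P1) and (P2) give
$$2p\ge\dim V+(D+b)-d=d-\codim V+e-1+b,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $\varphi$ be a matrix with $n$ rows presenting $M$, and write
$A=R[T]/J$ with $T=(T_1,\dots,T_n)$. The homogeneous prime $J$ contains the
entries of $T\varphi$ and has height $h=n-e$. If $e$ is increased, the
hypothesis of b) persists and the asserted bounds do not increase. So in
the reductions that follow we may allow $h$ to drop, provided that $d$ and
$\ell$ are preserved.

There is a flat local map $R\to R'=k[[x_1,\dots,x_d]]$ with $k$
algebraically closed and $\m R'$ maximal. All minimal primes of $JR'[T]$
have height $h$, and one of them defines a ring whose closed fiber has
dimension $\ell$. Hence we may assume that $R=k[[x]]$.

Choose a prime $\fp\supset J+\m R[T]$ with $\dim R[T]/\fp=\ell$, and put
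$B=R[T]_\fp$. Let $g_1,\dots,g_v$ be homogeneous generators of $J$ that
include the entries of $T\varphi$. Choose a $B$-regular sequence
$f=f_1,\dots,f_h$ in $J$, and extend it to a system of parameters $f,y$ of
$B$. As $JB$ is associated to $(f)B$, there is $z\in R[T]$ with
$z\notin(f)B$ and $zJ\subset(f)$. For some $N$, the following conditions
hold:
\begin{gather*}
\text{the entries of }T\varphi\text{ are among the }g_a,\qquad
zg_a\in(f)\ \text{ for all }a,\\
\m^N\subset\Fitt_{i-1}(M),\qquad\text{and, in case b),}\quad
\Fitt_{i-2}(M)^N\subset\Fitt_e(M).
\end{gather*}
The last two express the hypotheses on the numbers $\mu_Q(M)$. Once the
degrees in $T$ are fixed, these conditions amount to a finite system of
polynomial equations over $k[x]$. The unknowns are the entries of
$\varphi$, the coefficients of $g,f,z$, and auxiliary coefficients
witnessing the inclusions.

By Artin's approximation theorem \cite[Theorem~1.10]{A}, for any $c$ there
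is a solution $\varphi',g',f',z'$ over the Henselization $R_0$ of
$k[x]_{(x)}$ that agrees with the given one modulo $\m^c$, with the $g'_a$
homogeneous. For large $c$ we have $(f',y)B=(f,y)B$ by Nakayama's lemma,
and $z'\notin(f')B$ by Krull's intersection theorem. So $f'$ is a regular
sequence on $B$. The ideal $J'=(g')R_0[T]$ kills the nonzero element $z'$
of $B/(f')$, and hence $\hgt J'B\le h$.

By flatness, $J'$ has a minimal prime $J''\subset\fp\cap R_0[T]$ of height
at most $h$. It is homogeneous. Since $J'$ and $J$ agree modulo $\m$, the
closed fiber of $R_0[T]/J''$ has dimension exactly $\ell$. We may therefore
replace $R,\varphi,J$ by $R_0,\varphi',J''$. These data descend to an
\'etale neighborhood $(S,s)$ of the origin in $\mathbb A^d_k$. After
shrinking $S$ we are in the geometric situation above, with $W$ defined by
$J''$.

If $\pi(W)=\{s\}$, then $D=\ell-1$, so $d=\ell-e\le\ell+i-e-1$. Otherwise
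take $V$ as in Lemma~\ref{absorb}. We have $\max\{e,1\}\le p\le i-1$, and
Proposition~\ref{dichotomy} gives either $d\le\ell+i-e-1$ or
$$d\le p(p-e)+2p-e+1=(p+1)(p+1-e)\le i(i-e).$$
This proves a). It also proves b) when $\delta=-\infty$, for then only the
first alternative can occur.

In the remaining case of b), we have $i-1>e_+$, and $Y_\nu=Y_{i-1}$ meets
$U$ for $e_+<\nu\le i-1$. Let $V$ be a component of $Y_{i-1}$ of largest
dimension. Then $p=i-1$ and $\delta=2p-e-1-\codim V$. Moreover $V$ is
absorbing, because $C=K_y$ for every $(y,C)\in\widetilde V$ with $y\ne s$.
The second alternative of Proposition~\ref{dichotomy} now reads
$d\le4p-2e$.
\end{proof}

\section{Heights of Fitting Ideals and Ideals of Minors}

For a module $M$ of rank $e$ over a regular local ring $(R,\m)$, the Rees
algebra $\cR(M)$ is $\Sym(M)$ modulo $R$-torsion. It is a domain of
dimension $\dim R+e$. The analytic spread is
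$\ell(M)=\dim\cR(M)/\m\cR(M)$, and $e\le\ell(M)\le\mu_\m(M)$.

We can now prove \eqref{new}. Under the hypotheses of
\cite[Theorem~3.4]{EHU1}, the algebra $\Sym(M_P)$ is equidimensional by
\cite[Proposition~3.2]{EHU1}, so that case i) below applies.

\begin{Theorem}\label{main}
Let $R$ be a regular domain, let $M$ be an $R$-module of rank $e$, let
$i>e$, and let $P$ be a minimal prime of $\Fitt_{i-1}(M)$. Assume that
either
\begin{itemize}
\item[i)] $\Sym(M_P)$ is equidimensional, and $\ell=\mu_P(M)$; or
\item[ii)] $\ell=\ell(M_P)$ is at least $i$.
\end{itemize}
If $R_P$ contains a field, then
$$\hgt P\le\max\{i(i-e),\ \ell+i-e-1\}.$$
If $R_P$ is unramified of mixed characteristic, then $\hgt P$ exceeds this
bound by at most $1$. In all cases
$$\hgt P\le\max\{i(i-e+1),\ \ell+i-e\}.$$
\end{Theorem}

\begin{proof}
Localize, so that $P=\m$ and $\hgt P=d$. Then $\mu_Q(M)<i\le\ell$ for
$Q\ne\m$. In case ii) let $A=\cR(M)$. In case i) let $A$ be the quotient of
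$\Sym(M)$ by a minimal prime contained in the prime $\m\Sym(M)$; it has the
same dimension as $\cR(M)$, which is also a quotient by a minimal prime. In
both cases $\dim A=d+e$ and $\dim A/\m A=\ell$. If $R$ contains a field,
Theorem~\ref{core} applies.

Otherwise let $p>0$ be the characteristic of $k=R/\m$. As in the proof of
Theorem~\ref{core}, we may complete $R$ and replace $A$ by a suitable
component. Then $R/pR$ is a quotient of $R'=k[[x_1,\dots,x_v]]$, where
$v=d-1$ if $R$ is unramified and $v=d$ if not.

Choose a prime $\fp\supset\m A$ with $\dim A/\fp=\ell$, and a minimal prime
$\fq\subset\fp$ of $pA$. The domain $A/\fq$ is a graded quotient of
$\Sym_{R'}(M/pM)$. Its closed fiber has dimension $\ell$, and
$\dim A/\fq\ge d+e-1$. We apply Theorem~\ref{core} over $R'$. The integer
playing the role of $e$ is at least $e$ if $v=d-1$, and at least $e-1$ if
$v=d$. This gives the remaining assertions.
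\end{proof}

Thus \eqref{old} is improved over every regular ring when $n>2i$ and
$(i-1)(i-e-1)\ge2$.

The same change of rings covers singular rings. Suppose that the local
domain $R$ is the quotient of a regular local ring containing a field by a
prime of height $c$. In case ii), Theorem~\ref{core} applied over the
regular ring gives
$$\hgt P\le\max\{i(i-e)+(i-1)c,\ \ell+i-e-1\}.$$
Equality holds for the ideal $(x,y)$ of $k[[x,y,z,w]]/(xw-yz)$ and $i=2$.

The next result measures how close \eqref{new} is to the truth.

\begin{Proposition}\label{sharp}
Fix $0\le e<i\le n$. Let $h$ be the largest value of $\hgt P$ in case i) of
Theorem~\ref{main}, for rings containing a field and $\mu_P(M)=n$. If
$i\le2$ or $n\le(i-1)(i-e)+1$, then
$$h=\max\{i(i-e),\ n+i-e-1\}.$$
For every $i\ge2$ one has
$$\max\{i(i-e),\ n-e+1\}\le h\le\max\{i(i-e),\ n+i-e-1\}.$$
\end{Proposition}

\begin{proof}
The upper bound is Theorem~\ref{main}. In the following examples $k$ is
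algebraically closed, $R=k[x_1,\dots,x_d]_{(x)}$ and $P=\m$. Put $r=n-e$.

Suppose that $r\le i(i-e)$ and take $d=i(i-e)$. Restrict the generic
$n\times r$ matrix to a general linear space of dimension $d$, and let $M$
be the cokernel. For $0\le c\le i-e$, the locus where $M$ needs at least
$e+c$ generators has codimension $c(e+c)$. In particular $M$ has rank $e$
and $\Fitt_{i-1}(M)$ is $\m$-primary. Since $c(e+c)\ge c$ and $n\le d+e$,
counting dimensions over these loci gives $\dim\Sym(M)\le d+e$. As
$\Sym(M)$ is defined by $r$ equations in $n$ variables, it is
equidimensional. Thus $h\ge i(i-e)$ in this case.

Next take $d=r+1$. If $e\ge1$, let $M\subset R^e$ be generated by the
columns of the $e\times n$ matrix whose rows are the successive shifts of
$(x_1,\dots,x_d,0,\dots,0)$. Then $R^e/M$ has finite length. The same is
true for every reduction of $M$, so by the Eagon-Northcott bound \cite{EN}
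every reduction needs at least $d+e-1=n$ generators. Hence $\ell(M)=n$. It
follows that $\Sym(M)$ and $\cR(M)$ have the same closed fiber. They also
agree over the punctured spectrum, so the spectrum of $\Sym(M)$ is
irreducible. If $e=0$ and $i\ge2$, let $M=\m/(x_1)$. The components of
$\Sym(M)$ are $R$ and the Rees algebra of the maximal ideal of $R/(x_1)$,
both of dimension $d$. In either case $\Fitt_{i-1}(M)$ is $\m$-primary, so
$h\ge r+1$.

These examples give the lower bound for $i\ge2$. It equals the upper bound
if $i=2$ or $n\le(i-1)(i-e)+1$. Finally, for $i=1$ the module $M=k^n$ with
$d=n$ shows that $h=n$.
\end{proof}

For an arbitrary matrix no hypothesis on the cokernel is needed. By
transposing we may assume that there are at least as many columns as rows.

\begin{Theorem}\label{minors}
Let $R$ be a regular domain containing a field, let $\varphi$ be an
$n\times m$ matrix of rank $r$ over $R$ with $n\le m$, and let
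$1\le t\le r$. If $P$ is a minimal prime of $I_t(\varphi)$ and
$\ell=\ell(\coker\varphi_P)$, then $\ell\le n$ and
$$\hgt P\le\max\{(r-t+1)(m-t+1),\ \ell+r-t\}.$$
\end{Theorem}

A matrix with $r$ generic rows and $n-r$ zero rows attains the first term.
So the theorem is optimal whenever $n+r-t\le(r-t+1)(m-t+1)$.

The case of small analytic spread is handled by the next lemma, which holds
in any characteristic. The idea of finding $\ell$ rows that degenerate in
codimension at most $\ell-e$ comes from \cite[Theorem~2.2]{EHU2}.

\begin{Lemma}\label{small}
Let $(R,\m)$ be a regular local ring of dimension $d$, let $\varphi$ be an
$n\times m$ matrix, and let $M=\coker\varphi$ have rank $e$ and analytic
spread $\ell$. Suppose that $1\le t\le n-e$ and that $I_t(\varphi)$ is
$\m$-primary, and put $i=n-t+1$. If $\ell<i$, then
$$d\le\ell(\ell-e)+(i-\ell)(m-t+1).$$
\end{Lemma}

\begin{proof}
We may assume that $R/\m$ is infinite. Write $\cR=\cR(M)$ as a quotient of
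$R[T_1,\dots,T_n]$. By Noether normalization and Nakayama's lemma we may
assume, after row operations on $\varphi$, that $\cR$ is finite over
$R[T_1,\dots,T_\ell]$.

Fix $a$ with $1\le a\le\ell$, and consider the ideal of $\cR$ generated by
the $T_b$ with $b\le\ell$ and $b\ne a$. Since $\dim\cR/\m\cR=\ell$, it has
a minimal prime $\fq$ not containing $T_a$. Put $Q_a=\fq\cap R$. The domain
$\cR/\fq$ has dimension at least $d+e-\ell+1$ and is a finite extension of
the polynomial ring $(R/Q_a)[T_a]$. Hence $\hgt Q_a\le\ell-e$.

If $Q\supset Q_a$ is prime, then some prime of $\cR/\fq$ lies over
$(Q,T_a-1)$. The entries of $T\varphi$ vanish in $\cR$. So over the residue
field of $Q$, the $a^{\rm th}$ row of $\varphi$ is a linear combination of
the last $n-\ell$ rows.

Let $\varphi'$ consist of those last rows. It follows that any prime
containing $Q_1+\dots+Q_\ell+I_t(\varphi')$ contains $I_t(\varphi)$, so
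this sum is $\m$-primary. By \cite{EN},
$\hgt I_t(\varphi')\le(i-\ell)(m-t+1)$. We conclude by Serre's inequality
$\hgt(I+J)\le\hgt I+\hgt J$ for proper ideals of a regular local ring
\cite[Chapter~V, Theorem~3]{S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
Localize at $P$ and put $M=\coker\varphi$, $e=n-r$ and $i=n-t+1$. Then
$I_t(\varphi)=\Fitt_{i-1}(M)$, $i-e=r-t+1$, and $i\le m-t+1$. If
$\ell\ge i$, apply case ii) of Theorem~\ref{main}. If $\ell<i$, then
Lemma~\ref{small} gives
$$\hgt P\le(\ell-e)(m-t+1)+(i-\ell)(m-t+1)=(r-t+1)(m-t+1).\qedhere$$
\end{proof}

When the number of generators jumps only once on the punctured spectrum,
part b) of Theorem~\ref{core} replaces the quadratic term by a linear one.
This is what happens for local complete intersections.

\begin{Theorem}\label{ideals}
Let $(R,\m)$ be a regular local ring of dimension $d$ containing a field,
and let $I$ be an ideal of height $g\ge2$ with $\mu_Q(I)\le g$ for all
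primes $Q\ne\m$. If
$$d>\max\{4g-2,\ \ell(I)+g-1\},$$
then $I$ is a complete intersection.
\end{Theorem}

\begin{proof}
For $Q\ne\m$ the number $\mu_Q(I)$ is $1$ or $g$. If $\ell(I)\ge g+1$, then
Theorem~\ref{core} b), with $A=\cR(I)$, $e=1$ and $i=g+1$, contradicts the
hypothesis on $d$. So $\ell(I)=g$.

We finish with the argument of Cowsik and Nori \cite{CN}. After enlarging
the residue field, $I$ has a reduction $J$ generated by a regular sequence
of length $g$. An associated prime $Q$ of $J$ has height $g<d$, so $I_Q$ is
a complete intersection and has no proper reduction. Thus $I_Q=J_Q$ for all
such $Q$, and $I=J$.
\end{proof}

The term $4g-2$ cannot be lowered for $g=2$ or $g=3$. The $2\times2$ minors
of a generic $2\times3$ matrix give $d=6$, and the $4\times4$ Pfaffians of
a generic alternating $5\times5$ matrix give $d=10$.

\begin{thebibliography}{EHU3}

\bibitem[A]{A} M. Artin, \emph{Algebraic approximation of structures over
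complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[B]{B} W. Bruns, \emph{The Eisenbud-Evans generalized principal
ideal theorem and determinantal ideals}, Proc. Amer. Math. Soc. \textbf{83}
(1981), 19--24.

\bibitem[CN]{CN} R. Cowsik and M. Nori, \emph{On the fibres of blowing up},
J. Indian Math. Soc. \textbf{40} (1976), 217--222.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The
decomposition theorem, perverse sheaves and the topology of algebraic
maps}, Bull. Amer. Math. Soc. \textbf{46} (2009), 535--633.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and
alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EN]{EN} J. Eagon and D. G. Northcott, \emph{Ideals defined by
matrices and a certain complex associated with them}, Proc. Roy. Soc.
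Ser.~A \textbf{269} (1962), 188--204.

\bibitem[EE]{EE} D. Eisenbud and E. G. Evans, \emph{A generalized principal
ideal theorem}, Nagoya Math. J. \textbf{62} (1976), 41--53.

\bibitem[EHU1]{EHU1} D. Eisenbud, C. Huneke and B. Ulrich, \emph{A simple
proof of some generalized principal ideal theorems}, Proc. Amer. Math. Soc.
\textbf{129} (2001), 2535--2540. Numbering as in arXiv:math/0209186.

\bibitem[EHU2]{EHU2} D. Eisenbud, C. Huneke and B. Ulrich, \emph{Heights of
ideals of minors}, Amer. J. Math. \textbf{126} (2004), 417--438. Numbering
as in arXiv:math/0209184.

\bibitem[EHU3]{EHU3} D. Eisenbud, C. Huneke and B. Ulrich, \emph{Order
ideals and a generalized Krull height theorem}, Math. Ann. \textbf{330}
(2004), 417--439.

\bibitem[F]{F} G. Faltings, \emph{Ein Kriterium f\"ur vollst\"andige
Durchschnitte}, Invent. Math. \textbf{62} (1981), 393--401.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its
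applications in algebraic geometry}, Lecture Notes in Math. \textbf{862},
Springer, 1981, 26--92.

\bibitem[H]{H} C. Huneke, \emph{Criteria for complete intersections}, J.
London Math. Soc. (2) \textbf{32} (1985), 19--30.

\bibitem[J]{J} M. Johnson, \emph{Equidimensional symmetric algebras and
residual intersections}, Illinois J. Math. \textbf{45} (2001), 187--193.

\bibitem[K]{K} M. Kwieci\'nski, \emph{Bounds for codimensions of Fitting
ideals}, J. Algebra \textbf{194} (1997), 378--382.

\bibitem[N]{N} N. Yu. Netsvetaev, \emph{Projective varieties defined by
small number of equations are complete intersections}, Lecture Notes in
Math. \textbf{1346}, Springer, 1988, 433--453.

\bibitem[S]{S} J.-P. Serre, \emph{Alg\`ebre locale, multiplicit\'es},
Lecture Notes in Math. \textbf{11}, Springer, 1965.

\bibitem[V]{V} W. Vasconcelos, \emph{Arithmetic of Blowup Algebras}, London
Math. Soc. Lecture Note Ser. \textbf{195}, Cambridge Univ. Press, 1994.

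\bibitem[W]{W} A. Weber, \emph{A morphism of intersection homology induced
by an algebraic map}, Proc. Amer. Math. Soc. \textbf{127} (1999),
3513--3516.

\end{thebibliography}

\end{document}
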